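\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\mm}{\mathsf m}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{c_{\mathrm L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A quantitative Cameron--Martin theorem\\ for SLE welding measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\kappa\in(0,4]$ and let $\varphi,\psi$ be Weil--Petersson homeomorphisms. We determine the R\'enyi divergence of every order $p\in(0,\infty]$ between the SLE$_\kappa$ welding law and its image under $h\mapsto\psi^{-1}\circ h\circ\varphi$. Up to constants depending only on $\kappa$, it equals $\sum_j\min(p\lambda_j^2,\lambda_j)$, where the $\lambda_j$ are the Grunsky singular values of the square-root lifts of $\varphi$ and $\psi$. Hence the Radon--Nikodym derivative has moments of all real orders, with a Gaussian bound, and it is bounded exactly when $\sum_j\lambda_j<\infty$. The overlap of the two laws decays exponentially in the energy of the pair. The proof also shows that Loewner energy is comparable to the squared Hilbert--Schmidt norm of the Grunsky operator, with absolute constants.
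\end{abstract}

\tableofcontents

\section{Introduction}

A Weil--Petersson change of coordinates on either side of an SLE welding produces an equivalent law. We measure how far the new law is from the old one. Our main result gives matching upper and lower bounds for all R\'enyi divergences, uniformly in the order and in the two maps.

\subsection{Background}

For probability measures $Q\ll P$ with density $\rho$, the R\'enyi divergence of order $p$ is
\[
D_p(Q\|P)=\frac1{p-1}\log\int\rho^p\,\dd P .
\]
It is nondecreasing in $p$. At $p=1$ it is the relative entropy, and at $p=\infty$ it is $\log\|\rho\|_\infty$. If $P$ is Gaussian and $Q$ is a Cameron--Martin translate with entropy $S$, then $D_p=pS$. The orders $p>1$ describe the integrability of $\rho$. The orders $p<1$ describe how the measures become singular as $S\to\infty$.

For SLE weldings, the Weil--Petersson group $\WP$ plays the role of the Cameron--Martin space. Fan and Sung \cite{FS} proved quasi-invariance for $\kappa<4$. Baverez and Jego \cite{BJ} found the density for analytic maps; see also Cai \cite{Cai}. Fan \cite[Theorem~1.4]{Fan} proved, for all $\kappa\le4$, that two-sided composition gives an equivalent law if both maps are in $\WP$ and a singular law otherwise. He computed the density and showed that its moments of orders $1+\eps$ and $-\eps$ are finite, for some $\eps>0$ depending on the pair. For one-sided composition he obtained the orders $2+\eps$ and $|p|<1/k$, where $k$ bounds the Beltrami coefficient of an extension. Cho, Healey and Yum \cite{CHY} then computed the relative entropy of a one-sided composition, which is the order $p=1$. These results leave open the finiteness of the higher moments, and they give no rate for the loss of overlap.

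\subsection{The welding law and the main theorem}

Fix $\kappa\in(0,4]$ and put $\cL=13+24/\kappa+3\kappa/2\ge25$. A Jordan curve separating $0$ from $\infty$ has Riemann maps $f$ on $\DD$ and $g$ on $\DD^*$, fixing $0$ and $\infty$. Its welding is $h=g^{-1}\circ f$. Let $\PP$ be the law of $h$ when the curve has the SLE$_\kappa$ loop shape law and $g$ is precomposed with an independent uniform rotation \cite[Definition~1.1]{Fan}. We write composition as juxtaposition. Let $\PP_{\psi,\varphi}$ be the law of $\psi^{-1}h\varphi$, and set
\[
\rho_{\psi,\varphi}=\frac{\dd\PP_{\psi,\varphi}}{\dd\PP},\qquad \rho_\varphi=\rho_{\mathrm{id},\varphi}\qquad(\varphi,\psi\in\WP).
\]
Let $I^{\mathrm L}$ be the Loewner energy and $K(h)=\log|g'(\infty)/f'(0)|$. Put
\[
S(\varphi)=\frac{\cL}{24}I^{\mathrm L}(\varphi)+2K(\varphi).
\]
This is the entropy found in \cite{CHY}. The Grunsky operator $G(h)$ is the symmetric contraction of $\ell^2(\mathbb N)$ defined by
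\[
\partial_z\partial_w\log\frac{f(z)-f(w)}{z-w}=-\sum_{k,l\ge1}\sqrt{kl}\,G(h)_{kl}\,z^{k-1}w^{l-1}.
\]
A \emph{square-root lift} of $h$ is an odd circle homeomorphism $\hat h$ with $\hat h(z)^2=h(z^2)$. It is the welding of the pair $\sqrt{f(z^2)},\sqrt{g(z^2)}$. The two lifts differ by a sign and have the same Grunsky operator.

\begin{thm}[Quantitative Cameron--Martin theorem]\label{thm:main}
For each $\kappa\in(0,4]$ there is $C<\infty$ with the following property. Let $\varphi,\psi\in\WP$, and let $(\lambda_j)$ be the singular values of $G(\hat\varphi)\oplus G(\hat\psi)$. Then, for every $p\in(0,\infty]$,
\[
C^{-1}\sum_j\min(p\lambda_j^2,\lambda_j)\le D_p(\PP_{\psi,\varphi}\|\PP)\le C\sum_j\min(p\lambda_j^2,\lambda_j).
\]
Moreover, $\sum_j\lambda_j^2$ and $S(\varphi)+S(\psi)$ are comparable, with constant $C$.
\end{thm}

No bound on the dilatation or on the energy is assumed. If one of the maps is outside $\WP$, all the divergences are infinite by Fan's singularity theorem.

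\begin{cor}\label{cor:main}
Let $\varphi,\psi\in\WP$ and $S=S(\varphi)+S(\psi)$. There are $c,C>0$, depending only on $\kappa$, such that:
\begin{enumerate}[label=(\roman*)]
\item For every real $p\notin(0,1)$, $\ \EE[\rho_{\psi,\varphi}^{\,p}]\le\exp\{Cp(p-1)S\}$.
\item The density $\rho_{\psi,\varphi}$ is essentially bounded if and only if $G(\hat\varphi)$ and $G(\hat\psi)$ are trace class.
\item $\frac12e^{-S}\le1-\|\PP_{\psi,\varphi}-\PP\|_{\mathrm{TV}}\le e^{-cS}$.
\end{enumerate}
\end{cor}

The theorem shows that the exponent in (i) has the right order for $1<p\le1/\max_j\lambda_j$, and it gives the right order for all larger $p$. We do not determine the best constants. In particular, we do not know whether $D_p\le pS(\varphi)$ holds for one-sided composition and all $p\ge1$.

\subsection{Large orders}

The lift turns the density into a weighted Fredholm determinant (Section~\ref{sec:density}). Section~\ref{sec:structure} factors a Weil--Petersson map into a map of small dilatation and $O(I^{\mathrm L})$ elementary maps. This is a discrete descent for the energy, suggested by the gradient flow of \cite{BBVW}. It shows that $\log\rho_\varphi$ is within $O(S(\varphi))$ of a statistic that is linear in the Grunsky operator of $\hat h$. Section~\ref{sec:moments} estimates the exponential moments of this statistic from both sides. The upper bound builds on Fan's use of the identity $\EE[\rho]=1$ for rescaled Beltrami coefficients.

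The factorization also has a deterministic consequence.

\begin{thm}\label{thm:det}
There is an absolute constant $C$ such that, for $\varphi\in\WP$ and the singular values $s_1\ge s_2\ge\cdots$ of $G(\varphi)$,
\[
\frac1{1-s_j^2}\le C\Big(1+\frac{I^{\mathrm L}(\varphi)}j\Big)^2,
\qquad
12\sum_js_j^2\le I^{\mathrm L}(\varphi)\le C\sum_js_j^2 .
\]
\end{thm}

The lower bound for $I^{\mathrm L}$, and the fact that the two quantities are finite together, follow from \cite{TT,Wang}. Schatten classes of Grunsky operators were studied by Jones \cite{Jones}. Martino and Wang \cite{MW} compare a Hilbert--Schmidt norm with a log-determinant for a different, fermionic, Grunsky operator.

\subsection{Small orders}

For $p<1$ an error of size $O(S)$ is too large, and we need a test that separates the two laws. Section~\ref{sec:separation} derives one from a matrix inequality. Its error probabilities are controlled by a concentration estimate for holomorphic functions of the Grunsky matrix of both sides of the loop. That estimate uses the approximate invariance of $\PP$ under local translations of the circle, a mechanism that Fan uses for covariance bounds in \cite[Section~4]{Fan}. The two sides are treated together, and the singularity and normalizer theorems of \cite{Fan} are not used.

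\section{Grunsky operators and the density}\label{sec:density}

We fix notation, state the cited inputs, and rewrite the density on the square-root lift. Constants $c,C$ may change from line to line and depend only on $\kappa$, unless a subscript says otherwise. The norms $\|\cdot\|_1,\|\cdot\|_2$ are Schatten norms for operators and $L^1(\mm),L^2(\mm)$ norms for functions. The operator norm is $\|\cdot\|$, and a bar denotes entrywise conjugation.

\subsection{Operators on the disk}

Let $d$ be the hyperbolic distance of curvature $-1$, and let $\dd\mm=\pi^{-1}(1-|z|^2)^{-2}\dd A$. Write $\Omega^R$ for the $R$-neighborhood of a set $\Omega$, and $|\Omega|$ for the least number of unit balls covering it. The unit vectors
\[
e_z=(1-|z|^2)\big(\sqrt n\,z^{n-1}\big)_{n\ge1}
\]
satisfy $\int e_ze_z^*\,\dd\mm=1$. Thus $(Vx)(z)=e_z^Tx$ defines an isometry $\ell^2\to L^2(\mm)$. Put
\[
\Pi_\Omega=\int_\Omega e_ze_z^*\,\dd\mm,\qquad H_\mu=\int\mu(z)\,e_ze_z^T\,\dd\mm=V^T\mu V .
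\]
The map $\mu\mapsto H_\mu$ and its transpose $A\mapsto(e_z^TAe_z)_z$ are contractions for $\|\cdot\|_1$ and for $\|\cdot\|_2$. The Schwarzian derivative of $f$ satisfies
\[
(1-|z|^2)^2\mathcal Sf(z)=-6\,e_z^TG(h)e_z .
\]

If $N=\operatorname{diag}(1,2,\dots)$, then $\Pi_{\{|z|\le e^{-r}\}}=e^{-2rN}$. It follows that, for some $\eps_R\to0$ as $R\to\infty$,
\begin{equation}\label{eq:cutoff}
\|\one_\Omega V\|_1\le C|\Omega|,\qquad
\|\one_\Omega V(1-\Pi_{\Omega'}^T)\|_1\le\eps_R|\Omega|\quad\text{if }\Omega'\supset\Omega^R .
\end{equation}
Indeed, for concentric balls centered at $0$ this is a computation with diagonal operators. The general case follows from M\"obius covariance, the inequality $(1-\Pi_{\Omega'})^2\le1-\Pi_B$ for $B\subset\Omega'$, and summation over a cover.

\subsection{The inputs}

\textbf{Composition} (\cite[Chapter~II]{TT}, \cite[Lemmas~6.10--6.11]{Fan}). For quasisymmetric $\chi$, the operator $C_\chi u=u\circ\chi$ on $H^{1/2}/\mathbb C$ has the form $\left(\begin{smallmatrix}a&b\\\bar b&\bar a\end{smallmatrix}\right)$ in the bases $z^{\pm n}/\sqrt n$. Here $a^*a-b^T\bar b=1$, $a^*b=b^T\bar a$ and $\|a^{-1}\|\le1$. We have $G(\chi)=b\bar a^{-1}$, $G(\chi^{-1})=-a^{-1}b$, and
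\begin{equation}\label{eq:mobius}
G(h\chi)=(b+aG(h))(\bar a+\bar bG(h))^{-1}.
\end{equation}
The last formula holds if $h$ is quasisymmetric, and for every Jordan welding $h$ if $\chi$ is analytic. In the analytic case $b$ is trace class. The operators $G(\chi)$ and $G(\chi^{-1})$ have the same singular values $s_j$, and those of $b$ are $s_j(1-s_j^2)^{-1/2}$. They do not change under M\"obius composition on either side. Subtracting $b\bar a^{-1}$ from \eqref{eq:mobius} gives
\begin{equation}\label{eq:perturb}
G(h\chi)-G(\chi)=(a^*)^{-1}G(h)Y,\qquad\|Y\|\le(1-\|G(h)\|)^{-1}.
\end{equation}

\textbf{Energy} (\cite{TT,Wang}, \cite[Lemma~6.11]{Fan}). For $\varphi\in\WP$,
\[
\cE(\varphi):=I^{\mathrm L}(\varphi)/12=-\log\det(1-G(\varphi)^*G(\varphi)).
\]
For $h,\varphi\in\WP$,
\begin{equation}\label{eq:cocycle}
\cE(h\varphi^{-1})-\cE(h)=\cC(h,\varphi):=\cE(\varphi)+2\Re\log\det(1-G(\varphi)^*G(h)).
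\end{equation}

\textbf{Beltrami coefficients} (\cite[Lemma~6.13]{Fan}). Suppose $\varphi$ extends quasiconformally to $\DD$ with coefficient $\mu\in L^2(\mm)$ and $\|\mu\|_\infty\le1/2$. Then $\|G(\varphi)\|\le\|\mu\|_\infty$ and
\begin{equation}\label{eq:resolvent}
G(\varphi)^*=H_\mu+Q_\mu,\qquad Q_\mu=(\mu V)^T\mathcal R\,(\mu V),
\end{equation}
where $\mathcal R$ is an operator on $L^2(\mm)$ of norm at most $2$. This is the cited formula reflected into the disk. Its hypothesis that $\mu$ vanish near $0$ is removed by approximation. In particular, $\|Q_\mu\|\le2\|\mu\|_\infty^2$, $\|Q_\mu\|_1\le2\|\mu\|_2^2$ and $\cE(\varphi)\le C\|\mu\|_2^2$.

Conversely, if $\sup_z|e_z^TG(\varphi)e_z|<1/3$, the Ahlfors--Weill theorem \cite{AW} gives an extension with
\begin{equation}\label{eq:AW}
|\mu(z)|=3\,|e_z^TG(\varphi)e_z| .
\end{equation}

\textbf{The law} (\cite[Lemmas~6.11 and~6.18, Theorem~6.19]{Fan}). The law $\PP$ is invariant under inversion and under rotations on either side. For analytic $\varphi$,
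\begin{equation}\label{eq:fan}
\log\rho_\varphi(h)=-\frac{\cL}2\,\cC(h,\varphi)-2\big[K(h\varphi^{-1})-K(h)\big].
\end{equation}
Also $\rho_{\psi,\varphi}(h)=\rho_\varphi(h)\rho_\psi(\varphi h^{-1})$, and, for real $p$,
\begin{equation}\label{eq:twosided}
\EE[\rho_{\psi,\varphi}^{\,p}]=\EE\big[\rho_{\varphi^{-1}}(h)^{1-p}\rho_\psi(h^{-1})^p\big].
\end{equation}

\subsection{The density on the square-root lift}

The operator $G(\hat h)$ commutes with the parity operator $(-1)^N$. Its even block is $G(h)$, as one sees by adding the generating functions at $(z,w)$ and $(z,-w)$. Let $\alpha$ be the diagonal operator equal to $\cL/2-8$ on even indices and to $8$ on odd indices. Both weights are positive. Put $\tau(A)=\tr(\alpha A)$.

\begin{lem}\label{lem:density}
For $\varphi\in\WP$ and $W=G(\hat\varphi)^*$, we have $S(\varphi)=-\tau\log(1-WW^*)\asymp\cE(\hat\varphi)$. If $\varphi$ is analytic and $Z=G(\hat h)$, then
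\begin{gather}
\log\rho_\varphi(h)=-S(\varphi)-2\Re\tau\log(1-WZ),\label{eq:density}\\
\big|\log\rho_\varphi(h)-2\Re\tau(WZ)\big|\le3S(\varphi).\label{eq:linear}
\end{gather}
\end{lem}

\begin{proof}
Let $\mathcal D(F)=\pi^{-1}\int|F'|^2\dd A$. For a Weil--Petersson welding, \cite{Wang} gives
\[
I^{\mathrm L}=\mathcal D(\log f')+\mathcal D(\log g')-4K .
\]
By invariance under $w\mapsto1/w$, the same holds with $z^2f'/f^2$ and $z^2g'/g^2$ in place of $f'$ and $g'$. Average the two formulas. The parallelogram law and the area identity $\mathcal D(\log(f/z))+\mathcal D(\log(g/z))=2K$ give
\[
I^{\mathrm L}+2K=\mathcal D\big(\log(zf'/f)\big)+\mathcal D\big(\log(zg'/g)\big);
\]
compare \cite[Section~8.2]{VW}. Lifting doubles the right side and halves $K$. Hence $\cE(\hat h)=2\cE(h)+K(h)/4$ for $h\in\WP$. The even block of $G(\hat h)$ contributes $\cE(h)$ to this determinant, so the odd block contributes $\cE(h)+K(h)/4$. This gives the formula for $S$.

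By \eqref{eq:cocycle}, for $h\in\WP$ the odd part of $\cC(\hat h,\hat\varphi)$ equals
\[
\cC(h,\varphi)+\tfrac14\big[K(h\varphi^{-1})-K(h)\big].
\]
For analytic $\varphi$ this identity extends to all Jordan weldings. Indeed, replace $f$ by $f(rz)/r$ and let $r\uparrow1$. The determinants converge because $W$ is trace class. The change of $K$ converges because it is computed from a Beltrami coefficient with compact support in $f(\DD)$. Substitution in \eqref{eq:fan} gives \eqref{eq:density}.

On each parity block, Weyl's inequality gives $|\tr(WZ)^k|\le\sum_js_j(W)^k$. Since $\sum_{k\ge2}s^k/k\le-\log(1-s^2)$, we obtain \eqref{eq:linear}.
\end{proof}

We shall use the mean-value argument of \cite{CHY} in the following form. Right rotation of $h$ replaces $Z$ by $\zeta^NZ\zeta^N$ with $|\zeta|=1$. The average of a holomorphic function of $Z$ over these rotations is therefore its value at $Z=0$. For analytic $\varphi$, equations \eqref{eq:density} and \eqref{eq:mobius} give
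\begin{equation}\label{eq:mean}
\int_0^{2\pi}\log\rho_\varphi(hR_\theta)\frac{\dd\theta}{2\pi}=-S(\varphi),\qquad
\EE\big[G(\widehat{h\varphi})\big]=G(\hat\varphi),
\end{equation}
where $R_\theta$ is a rotation. Apply the first identity to each factor of $\rho_{\psi,\varphi}$. Since $D_p(\PP\|\PP_{\psi,\varphi})=D_p(\PP_{\psi^{-1},\varphi^{-1}}\|\PP)$, we get, for analytic pairs,
\begin{equation}\label{eq:entropy}
-\EE[\log\rho_{\psi,\varphi}]=D_1(\PP_{\psi,\varphi}\|\PP)=S(\varphi)+S(\psi).
\end{equation}

\begin{lem}[Linear statistics]\label{lem:subgauss}
For $\mu\in L^1(\mm)$ and $Z=G(\hat h)$,
\[
\log\EE\exp\{2\Re\tau(H_\mu Z)\}\le C\int\min(|\mu|^2,|\mu|)\,\dd\mm .
\]
\end{lem}

\begin{proof}
We have $|\tau(H_\mu Z)|\le C\|\mu\|_1$. This disposes of the part where $|\mu|>1/2$, and it allows us to assume that $\mu$ has compact support. Since $\alpha$ and $Z$ commute with parity, we may also replace $\mu$ by its even part.

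The quasiconformal self-map of $\DD$ with coefficient $\mu$ fixing $0$ is then odd. Its boundary map is a lift of an analytic $\varphi$. By \eqref{eq:resolvent} and \eqref{eq:linear},
\[
\log\rho_\varphi=2\Re\tau(H_\mu Z)+O(\|\mu\|_2^2)
\]
uniformly in $h$. Now use $\EE[\rho_\varphi]=1$.
\end{proof}

\section{The structure of a Weil--Petersson map}\label{sec:structure}

This section is deterministic, and its constants do not depend on $\kappa$. We factor a map by lowering its energy in discrete steps. We then show that its Grunsky operator is essentially carried by a part of the disk whose area is controlled by the energy.

\subsection{Descent by elementary maps}

Fix a smooth radial function $\zeta$ that is $0$ for $|z|\le1/2$ and $1$ for $|z|\ge3/4$. The vector field $X(z)=z^3-\zeta(z)/z$ is tangent to the unit circle. Let $\xi_t$ be its flow on $\overline\DD$. An \emph{elementary map} is $\gamma\xi_t\gamma^{-1}$, where $\gamma$ is a M\"obius automorphism of $\DD$ and $|t|$ is at most a small absolute constant. Its \emph{size} is $|t|$ and its \emph{center} is $z_0=\gamma(0)$.

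An elementary map $\omega$ is conformal outside a ball of fixed radius about its center. For $|z|\ge3/4$ the hyperbolic strain of $X$ is
\[
\Re X'+\frac{2\Re(\bar zX)}{1-|z|^2}=\Re(z^2)\,(|z|^{-2}-1)^2 .
\]
Hence, in the hyperbolic metric,
\begin{equation}\label{eq:strain}
\log\|D\omega^{\pm1}(z)\|\le Ce^{-2d(z,z_0)}.
\end{equation}
By \eqref{eq:resolvent} and Stokes' formula, $G(\xi_t)=-t\,e_0e_0^T+O(t^2)$ in trace norm.

\begin{lem}[Descent]\label{lem:descent}
Let $\varphi\in\WP$ and $0<\eta\le1/6$. Then $\varphi=\omega\chi$, where $\chi$ is a product of at most $C\eta^{-2}\cE(\varphi)$ elementary maps of size $c\eta$, and
\[
\|G(\omega)\|\le3\eta,\qquad\cE(\omega)\le\cE(\varphi).
\]
\end{lem}

\begin{proof}
Suppose that $|e_z^TG(\varphi)e_z|>\eta$ for some $z$. By the chain rule for the Schwarzian, there is a M\"obius map $\gamma$ with $G(\varphi\gamma)_{11}<-\eta$. Equation \eqref{eq:cocycle} gives
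\[
\cE(\varphi\gamma\xi_t^{-1}\gamma^{-1})-\cE(\varphi)=2t\,G(\varphi\gamma)_{11}+O(t^2)\le-t\eta
\]
for $t=c\eta$. We repeat this step as long as possible. The energy is nonnegative, so the process stops after at most $C\eta^{-2}\cE(\varphi)$ steps. The final map $\omega$ satisfies $\sup_z|e_z^TG(\omega)e_z|\le\eta$. Then \eqref{eq:AW} gives $\|G(\omega)\|\le3\eta$.
\end{proof}

\subsection{Products of elementary maps}

The dilatation of a long product can be very large. The next lemma bounds its composition operator outside a subspace of small dimension.

\begin{lem}\label{lem:product}
Let $\chi$ be a product of $n$ elementary maps, and let $b$ be the off-diagonal block of $C_{\chi^{-1}}$. There is a set $\Omega$ with $|\Omega|\le Cn$ such that, for every integer $M\ge1$,
\[
\|G(\chi)x\|\le\|bx\|\le CM\,\|\Pi_\Omega^{1/2}x\|
\]
for all $x$ in a subspace of codimension at most $Cn/M$.
\end{lem}

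\begin{proof}
We first bound the set where $\chi$ fails to be conformal. For a compact set $E\subset\DD$ put
\[
\Xi(E)=\int e^{-2d(z,E)}\,\dd\mm(z).
\]
Let $\omega$ be elementary with center $z_0$. Let $\gamma$ be a shortest geodesic from a point $w$ to $\omega E$, and let $l$ be its length. By \eqref{eq:strain},
\[
d(\omega^{-1}w,E)\le l+Ce^{-2d(z_0,\gamma)}.
\]
Since $l+d(z_0,\gamma)\ge d(z_0,w)$, it follows that
\[
e^{-2d(w,\omega E)}\le e^{-2d(\omega^{-1}w,E)}+Ce^{-2d(w,z_0)}.
\]
The last term is integrable, and the hyperbolic Jacobian of $\omega$ is at most $1+Ce^{-2d(\cdot,z_0)}$. Thus $\Xi(\omega E)\le\Xi(E)+C$. Adding a ball of fixed radius to $E$ also increases $\Xi$ by at most $C$. By induction on $n$, the map $\chi$ is conformal outside a compact set $E$ with $\Xi(E)\le Cn$.

Let $\Gamma$ be a maximal $1$-separated subset of $E$. It has at most $Cn$ points, and $E$ lies in the open unit balls about them. Put $\Omega=\Gamma^6$. Join points of $\Gamma$ at distance at most $5$. This graph has bounded degree. Using a spanning tree, partition each component with at least $M$ vertices into connected pieces with between $M$ and $CM$ vertices. Mark one vertex in each piece. There are at most $Cn/M$ marked vertices.

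For $x\in\ell^2$ let $u(z)=\sum_kx_k\bar z^k/\sqrt k$, so that $(1-|z|^2)\bar\partial u=e_z^*x$. Our subspace consists of those $x$ for which $u$ vanishes at all marked vertices. For a component $K$ with at least $M$ vertices put $c_K=0$. For a smaller component let $c_K$ be the value of $u$ at one of its vertices, and regard $K$ as a single piece. Define
\[
\phi=\sum_K\min\{1,(2-d(\cdot,K))_+\}\,(u-c_K).
\]
The summands have disjoint supports, and $u-\phi$ is locally constant near $E$.

Put $g_v=\sup_{B(v,5)}|e_z^*x|$ for $v\in\Gamma$. By subharmonicity, $\sum_vg_v^2\le C\|\Pi_\Omega^{1/2}x\|^2$. Integrating $\dd u$ along a path inside a piece gives
\[
|u-c_K|^2\le CM\sum_{v\in\text{piece}}g_v^2
\]
on the $2$-neighborhood of that piece. Each piece has at most $CM$ vertices, so
\[
\int|\nabla\phi|^2\,\dd A\le CM^2\|\Pi_\Omega^{1/2}x\|^2 .
\]

The function $w=(u-\phi)\circ\chi^{-1}$ has boundary values $u\circ\chi^{-1}$, whose positive-frequency part is $bx$. The map $\chi$ is conformal wherever $\dd(u-\phi)\ne0$, and $\partial u=0$. Hence
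\[
\pi\|bx\|^2\le\int|\partial w|^2\,\dd A=\int|\partial\phi|^2\,\dd A .
\]
Finally, $G(\chi)=-a^{-1}b$ with $\|a^{-1}\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $\cE=\cE(\varphi)$ and write $\varphi=\omega\chi$ by Lemma~\ref{lem:descent} with $\eta=1/6$. Then $C_{\varphi^{-1}}=C_{\omega^{-1}}C_{\chi^{-1}}$ and $\|C_{\omega^{-1}}\|\le2$. For a negative-frequency vector $x$ we have $\|C_{\chi^{-1}}x\|^2=\|x\|^2+2\|bx\|^2$. By Lemma~\ref{lem:product}, the off-diagonal block of $C_{\varphi^{-1}}$ therefore has at most $C\cE/M$ singular values exceeding $CM$. Taking $M=\lfloor C\cE/j\rfloor+1$ gives the first assertion.

Now split the sum $\cE=-\sum_j\log(1-s_j^2)$ at $j=\eps\cE$. The first assertion gives
\[
\cE\le C\eps\log(1/\eps)\,\cE+C\eps^{-2}\sum_js_j^2 .
\]
For a small absolute $\eps$, the first term is absorbed into the left side. The inequality $\sum_js_j^2\le\cE$ is immediate.
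\end{proof}

\subsection{Localization of the Grunsky operator}

\begin{lem}\label{lem:local}
Let $\varphi\in\WP$ and $\theta,\delta\in(0,1)$. There is a set $\Omega$ with $\mm(\Omega)\le C_{\theta,\delta}\cE(\varphi)$ such that, for every $\Omega'\supset\Omega$, the operator $G(\varphi)(1-\Pi_{\Omega'})$ has at most $\delta\cE(\varphi)$ singular values exceeding $\theta$.
\end{lem}

\begin{proof}
Write $\varphi=\omega\chi$ with $\eta=\theta/12$. By \eqref{eq:perturb}, $\|G(\varphi)-G(\chi)\|\le\theta/2$. Let $\Omega_1$ be the set of Lemma~\ref{lem:product}, and choose $M$ so that the codimension there is at most $\delta\cE(\varphi)/2$. By \eqref{eq:cutoff}, for large $R$ and $\Omega'\supset\Omega_1^R$, the operator $CM\,\Pi_{\Omega_1}^{1/2}(1-\Pi_{\Omega'})$ has at most $\delta\cE(\varphi)/2$ singular values exceeding $\theta/2$. The min-max principle gives the claim with $\Omega=\Omega_1^R$.
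\end{proof}

\begin{prop}[Decomposition]\label{prop:decomp}
Let $\varphi\in\WP$, $\cE=\cE(\varphi)$ and $W=G(\varphi)^*$.
\begin{enumerate}[label=(\roman*)]
\item There is $\omega\in\WP$ whose Ahlfors--Weill coefficient $\mu$ satisfies
\[
\|\mu\|_\infty\le\tfrac12,\qquad\|\mu\|_2^2\le9\cE,\qquad\|W-G(\omega)^*\|_1+\|W-H_\mu\|_1\le C\cE .
\]
If $\varphi$ is analytic, then $\mu\in L^1(\mm)$.
\item We can write $H_\mu=\sum_{k\ge0}H_k$ and $W-H_\mu=\sum_{k\ge0}B_k$, with
\[
\|H_k\|+2^k\|B_k\|\le C2^{-k},\qquad\|H_k\|_1+2^k\|B_k\|_1\le C2^{-k}n_k,
\]
where $\sum_k4^{-k}n_k\le C\cE$.
\item For each $\eps>0$ there are increasing sets $\Omega_k$, symmetric under $z\mapsto-z$, with $\sum_k4^{-k}\mm(\Omega_k)\le C_\eps\cE$ and the following property. If $\Pi_k=\Pi_{\Omega_k'}$ with $\Omega_k'\supset\Omega_k$, then
\[
\sum_k\big(2^{-k}\|H_k-\Pi_kH_k\Pi_k^T\|_1+\|B_k-\Pi_kB_k\Pi_k^T\|_1\big)\le\eps\cE .
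\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:descent} to $\varphi^{-1}$ with $\eta=1/18$. We get $\varphi=\chi\omega$, where $\|G(\omega)\|\le1/6$, $\cE(\omega)\le\cE$, and $\chi$ is a product of $n\le C\cE$ elementary maps of a fixed size $t$. Equation \eqref{eq:AW} gives the bounds on $\mu$. If $\varphi$ is analytic, so is $\omega$, and $|\mu|\le C_\omega(1-|z|^2)^2$ is integrable.

Put $B_0=W-G(\omega)^*$. By \eqref{eq:perturb}, it is a sum of $n$ operators, each with singular values at most $2s_j(G(\xi_{\pm t}))$. These form a fixed summable sequence. Hence $\|B_0\|_1\le C\cE$, and (i) follows from \eqref{eq:resolvent}. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:lowrank}
B_0\text{ is within trace norm }\eps\cE\text{ of an operator of rank at most }C_\eps\cE .
\end{equation}

Put $H_0=0$ and $n_0=\cE$. Let $E_k=\{|\mu|>2^{-k-1}\}$, so that $E_0$ is empty, and put $n_k=|E_k|$ for $k\ge1$. By \eqref{eq:AW}, the function $|\mu|/(1-|z|^2)^2$ is subharmonic. Hence the suprema of $|\mu|^2$ over the balls of a bounded-overlap unit cover have sum at most $C\|\mu\|_2^2$. This gives $\sum_k4^{-k}n_k\le C\cE$. For $k\ge1$ define
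\[
F_k=\mu\one_{E_k\setminus E_{k-1}}V,\qquad H_k=V^TF_k,\qquad B_k=\sum_{\min(l,l')=k}F_l^T\mathcal RF_{l'} .
\]
We have $\|F_k\|\le2^{-k}$, and $\|F_k\|_1\le C2^{-k}n_k$ by \eqref{eq:cutoff}. This proves (ii).

For (iii), first consider $B_0$. Apply Lemma~\ref{lem:local} to $\varphi$ and to $\omega$, and let $\Omega_0$ be the union of the two sets. Then $B_0^*(1-\Pi_0)$ has norm at most $2$ and has at most $2\delta\cE$ singular values exceeding $2\theta$. With \eqref{eq:lowrank}, this gives
\[
\|B_0^*(1-\Pi_0)\|_1\le(4\delta+2\theta C_\eps+\eps)\cE .
\]
Choose $\delta$ and $\theta$ so that the right side is at most $3\eps\cE$. Since $B_0$ is symmetric, $\|B_0-\Pi_0B_0\Pi_0^T\|_1\le6\eps\cE$.

For $k\ge1$ let $\Omega_k=\Omega_0\cup E_{k+J}^R$. By \eqref{eq:cutoff}, the error for $H_k$ is at most $2\eps_R2^{-k}n_k$. In $B_k$, the terms with an index above $k+J$ have total trace norm at most $C2^{-J}4^{-k}n_k$. The error from the other terms is at most $C\eps_R4^{-k}n_{k+J}$. Choose $J$ and then $R$ large, enlarge the sets to make them symmetric, and rescale $\eps$.
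\end{proof}

\section{Moments of the density}\label{sec:moments}

We reduce the moments to those of a linear statistic. Lemma~\ref{lem:subgauss} bounds them from above, and a suitable deformation of the law bounds them from below.

For $q>0$, a compact operator $A$ and a function $\mu$, put
\[
k_q(A)=\sum_j\min\big(qs_j(A)^2,s_j(A)\big),\qquad k_q(\mu)=\int\min(q|\mu|^2,|\mu|)\,\dd\mm .
\]
In both cases $k_q(X)$ is comparable, with absolute constants, to
\[
\inf\{\|X_1\|_1+q\|X_2\|_2^2:\ X=X_1+X_2\}.
\]
Thus $k_q$ is subadditive up to a constant. A linear map that is bounded for $\|\cdot\|_1$ and $\|\cdot\|_2$ increases $k_q$ by at most a constant factor, uniformly in $q$.

\begin{prop}\label{prop:onesided}
Let $\varphi$ be analytic and $W=G(\hat\varphi)^*$. For real $p$ with $q=|p|\ge1$,
\[
c\,k_q(W)-CS(\varphi)\le\frac1q\log\EE[\rho_\varphi^{\,p}]\le C\,k_q(W).
\]
\end{prop}

\begin{proof}
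Write $S=S(\varphi)$. By Lemma~\ref{lem:density} and Theorem~\ref{thm:det}, $S\asymp\|W\|_2^2\le k_q(W)$. Apply Proposition~\ref{prop:decomp}(i) to $\hat\varphi$. Since $|\mu|=3|e_z^TG(\omega)e_z|$, we have $k_q(\mu)\le Ck_q(W)$.

Replace $\mu$ by its even part and put $H=H_\mu$. The bound on $k_q(\mu)$ persists. So does $\|W-H\|_1\le CS$, because $W$ commutes with parity. By \eqref{eq:linear},
\begin{equation}\label{eq:reduce}
\big|\log\rho_\varphi-2\Re\tau(HZ)\big|\le CS .
\end{equation}
Lemma~\ref{lem:subgauss}, applied to $p\mu$, now gives the upper bound.

For the lower bound, put $\sigma(z)=e_z^*\alpha H\bar e_z$. This is an even function in $L^1(\mm)$, and $\tau(H\overline{H_\nu})=\int\sigma\bar\nu\,\dd\mm$. We first show that
\begin{equation}\label{eq:sigma}
k_q(H)\le Ck_q(\sigma).
\end{equation}
The entries of $H_\mu$ are $\sqrt{kl}\,m_{k+l}(\mu)$, where $m_n(\mu)=\pi^{-1}\int\mu z^{n-2}\dd A$. These moments vanish for odd $n$. For even $n$, direct integration gives
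\[
m_n(\sigma)=\frac{2w_n}{n^3-n}\,m_n(\mu),\qquad
w_n=\sum_{k+l=n}\alpha_{kk}\,kl=\frac{\cL}{24}(n^3-4n)+4n .
\]
So $H$ is obtained from $H_\sigma$ by multiplying the $n$th antidiagonal by $12/\cL+O(n^{-2})$. The trace norm of that antidiagonal is at most $\sqrt n$ times its Hilbert--Schmidt norm. The multiplier is therefore bounded for $\|\cdot\|_1$ and $\|\cdot\|_2$, which proves \eqref{eq:sigma}.

For $0<\eps\le1/2$ and $r<1$, let
\[
\nu=\eps\operatorname{sgn}(p)\,\sigma\min(q,1/|\sigma|)\,\one_{\{|z|<r\}}.
\]
Then $\nu$ is even, $\|\nu\|_\infty\le\eps$ and $\|\nu\|_2^2\le\eps^2qk_q(\sigma)$. As in Lemma~\ref{lem:subgauss}, it determines an analytic $\chi$ with $G(\hat\chi)=\overline{H_\nu}+\overline{Q_\nu}$. Apply Jensen's inequality under $\PP_{\mathrm{id},\chi}$. By \eqref{eq:mean} and \eqref{eq:entropy},
\[
\log\EE e^{2p\Re\tau(HZ)}\ge2p\Re\int\sigma\bar\nu\,\dd\mm-2q|\tau(H\overline{Q_\nu})|-S(\chi).
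\]
As $r\uparrow1$, the first term on the right tends to $2\eps qk_q(\sigma)$. The last term is at most $C\eps^2qk_q(\sigma)$ in size. For the middle term, split the singular values of $H$ at $1/q$. Together with \eqref{eq:sigma}, this gives
\[
|\tau(H\overline{Q_\nu})|\le C\big(k_q(H)\|Q_\nu\|+q^{-1}\|Q_\nu\|_1\big)\le C\eps^2k_q(\sigma).
\]
For a small fixed $\eps$, the logarithm is thus at least $cqk_q(\sigma)$. Since $k_q(W)\le Ck_q(\sigma)+CS$, equation \eqref{eq:reduce} completes the proof.
\end{proof}

\begin{prop}\label{prop:large}
Theorem~\ref{thm:main} holds for analytic pairs and $2\le p<\infty$.
\end{prop}

\begin{proof}
Put $k_p=\sum_j\min(p\lambda_j^2,\lambda_j)$ and $S=S(\varphi)+S(\psi)$. The upper bound follows from \eqref{eq:twosided}, Cauchy--Schwarz and Proposition~\ref{prop:onesided}.

In \eqref{eq:twosided}, a left rotation of $h$ leaves the first factor unchanged. Average the second factor over such rotations, using Jensen's inequality and \eqref{eq:mean}. This gives
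\[
\EE[\rho_{\psi,\varphi}^{\,p}]\ge e^{-pS(\psi)}\,\EE[\rho_{\varphi^{-1}}^{1-p}].
\]
Right rotations give $\EE[\rho_{\psi,\varphi}^{\,p}]\ge\EE[\rho_\psi^{\,p}]$ in the same way. Hence $D_p\ge ck_p-CS$. Also $D_p\ge D_1=S$ by \eqref{eq:entropy}. The two inequalities imply $D_p\ge ck_p$.
\end{proof}

\section{Exponential separation}\label{sec:separation}

We construct an event that has exponentially small probability under $\PP$, and whose complement has exponentially small probability under $\PP_{\psi,\varphi}$. Both bounds reduce to the concentration of a linear and a quadratic function of the Grunsky matrix.

\subsection{The full Grunsky matrix and the test}

Let $\iota(z)=\bar z$. For quasisymmetric $h$, consider the subspace
\[
\{(u\circ h,\,u\circ\iota):u\in H^{1/2}/\mathbb C\}.
\]
It is the graph, over the negative frequencies, of the full Grunsky matrix $\mathbf Z(h)$ of the pair $(f,g)$. This is a symmetric unitary operator on $\ell^2\oplus\ell^2$ \cite[Chapter~II]{TT}. Its diagonal blocks are $G(h)$ and $\overline{G(h^{-1})}$. For any Jordan welding, the same Grunsky coefficients define a symmetric contraction $\mathbf Z(h)$.

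For a pair $\chi=(\chi_1,\chi_2)$ of analytic circle diffeomorphisms, put
\[
h\cdot\chi=(\iota\chi_2\iota)^{-1}h\chi_1,\qquad G(\chi)=G(\chi_1)\oplus G(\chi_2).
\]
Let $a,b$ be the blocks of $C_{\chi_1}\oplus C_{\chi_2}$. This operator maps the subspace of $h$ to that of $h\cdot\chi$. Therefore
\begin{equation}\label{eq:full}
\mathbf Z(h\cdot\chi)=(b+a\mathbf Z(h))(\bar a+\bar b\mathbf Z(h))^{-1}.
\end{equation}
This extends to Jordan weldings. Approximate the curve by its inner equipotentials. Both Riemann maps converge locally uniformly, and so do the maps for $h\cdot\chi$, which are obtained by compactly supported quasiconformal surgery. The Grunsky matrices then converge weakly. Since $b$ is compact, \eqref{eq:full} passes to the limit after we clear the denominator.

For the rest of this section, $\hat h$ is one of the two lifts chosen by a fair coin, and $Z=\mathbf Z(\hat h)$. Pairs $\chi$ consist of odd analytic maps. Their action on the law of $\hat h$ has the same densities as the corresponding action on $\PP$. We extend $N$, $\alpha$, $\tau$, $\mm$, $e_z$ and $\Pi_\Omega$ to two copies of $\ell^2$ and of $\DD$.

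\begin{lem}[The test inequality]\label{lem:test}
Put $W=G(\chi)^*$, $W'=G(\chi^{-1})^*$ and $Z'=\mathbf Z(\hat h\cdot\chi)$. Then
\[
\Re\Big[\tau(WZ')+\tau(W'Z)+\tfrac15\tau(W'ZW'Z)\Big]\ge\tfrac15\tau(WW^*).
\]
\end{lem}

\begin{proof}
All operators commute with parity, so it suffices to prove the inequality with $\tr$ on each parity block. Since $W$ and $W'$ are trace class, the approximation above lets us assume that $Z$ is unitary.

Put $U=1-W'Z$. We have $W=\bar ba^{-1}$ and $W'=-\bar a^{-1}\bar b$, so \eqref{eq:full} gives
\[
1-WZ'=\bar a\,(1-W'W'^*)\,U^{-1}\bar a^{-1}.
\]
Unitarity gives $1-W'W'^*=U+U^*-UU^*$. Consequently,
\[
\Re\tr(WZ')+\Re\tr(W'Z)=\Re\tr\big(U^{-1}(U-U^*)\big).
\]
Write $U=A+iB$ with $A,B$ self-adjoint. Then $A$ is positive and invertible, $\|A\|\le2$ and $\|B\|\le1$. Put $T=A^{-1/2}BA^{-1/2}$, so that $s_j(T)\ge s_j(B)/2$. The right side equals
\[
2\tr\frac{T^2}{1+T^2}\ge\frac25\|B\|_2^2 .
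\]
On the other hand, $\Re\tr(W'Z)^2=\|W'\|_2^2-2\|B\|_2^2$ and $\|W'\|_2=\|W\|_2$. Adding proves the lemma.
\end{proof}

\subsection{Concentration of holomorphic statistics}

For each $k\ge0$, let $\Phi_k$ be a finite sum of terms $\tr(AX)$ and $\tr(A'XA''X)$ with bounded coefficients. Assume that
\begin{equation}\label{eq:lip}
|\dd\Phi_k(X)[Y]|\le\|Y\|_1\qquad\text{whenever }\|X\|\le2 .
\end{equation}
Given subsets $\Omega_k$ of the two disks with $\mathcal N:=\sum_k4^{-k}\mm(\Omega_k)<\infty$, put
\begin{equation}\label{eq:F}
\cF(X)=\sum_k4^{-k}\Phi_k\big(\Pi_{\Omega_k}^TX\,\Pi_{\Omega_k}\big).
\end{equation}
The trivial bound is $|\cF(Z)|\le\mathcal N$. The next lemma improves it by an arbitrarily small factor, outside an exponentially rare event.

\begin{lem}\label{lem:conc}
For $0<\eps\le1/2$ and $u=\eps^4$,
\[
\log\EE\exp\{u\Re\cF(Z)\}\le Cu\,(\eps\mathcal N+\eps^{-2}).
\]
\end{lem}

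\begin{proof}
We introduce the scales one at a time, from coarse to fine. Let $\cF_r$ be defined by \eqref{eq:F} with $\Pi_{k,r}=\Pi_{\Omega_k\cap\{|z|\le e^{-r}\}}$ in place of $\Pi_{\Omega_k}$. Put $q=e^{-rN}$. Since $0\le\Pi_{k,r}\le q^2$, we have $\Pi_{k,r}=q\Theta q$ with $\|\Theta\|\le1$. Hence
\begin{equation}\label{eq:Flip}
|\dd\cF_r(X)[Y]|\le2\|qYq\|_1\qquad(\|X\|\le1).
\end{equation}
In particular, $|\cF_r(Z)|\le C/r$. Also $\cF_r(Z)\to\cF(Z)$ uniformly as $r\downarrow0$.

Write $\dd\mm=\dd\mm_r\,\dd r$, where $\mm_r$ lives on the circles $|z|=e^{-r}$. For almost every $r$ we have $-\partial_r\cF_r=\int Y_z\,\dd\mm_r(z)$, where
\[
Y_z(X)=\sum_k4^{-k}\one_{\Omega_k}(z)\,\dd\Phi_k(\Pi_{k,r}^TX\Pi_{k,r})\big[\bar e_ze_z^TX\Pi_{k,r}+\Pi_{k,r}^TXe_ze_z^*\big].
\]
Put $w(z)=\sum_k4^{-k}\one_{\Omega_k}(z)$, so that $\int w\,\dd\mm=\mathcal N$. The function $Y_z$ is a polynomial in $X$. By \eqref{eq:lip} and Cauchy's estimate,
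\begin{equation}\label{eq:Y}
\begin{aligned}
|Y_z(X)|&\le w(z)\big(\|Xe_z\|+\|X^Te_z\|\big)&&(\|X\|\le2),\\
\|\dd Y_z(X)\|&\le4w(z)&&(\|X\|\le1).
\end{aligned}
\end{equation}
Let $\EE_r$ denote expectation under the law tilted by $e^{u\Re\cF_r(Z)}$. We shall prove that
\begin{equation}\label{eq:claim}
|\EE_r[Y_z(Z)]|\le C\eps\,w(z)\qquad(|z|=e^{-r},\ r\le\eps^2).
\end{equation}
This suffices, because
\[
-\partial_r\log\EE e^{u\Re\cF_r}=u\Re\int\EE_r[Y_z]\,\dd\mm_r(z),
\]
and we can integrate over $0<r\le\eps^2$.

\emph{Step 1: a local flow.} Fix $r$ and $z$, and put
\[
M=\lceil\eps^2/r\rceil,\qquad T=r/\eps,\qquad
v(\theta)=\Big|\frac1M\sum_{k=0}^{M-1}e^{2ik(\theta-\arg z)}\Big|^2 .
\]
Then $TM\le2\eps$. The function $v$ is nonnegative and $\pi$-periodic, has mean $1/M$, and has degree less than $2M$. Let $\chi_t$ be the flow of $v\,\partial_\theta$ on the circle bounding the disk of $z$, and the identity on the other circle. A dot denotes differentiation along $\hat h\cdot\chi_t$ at $t=0$.

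With $v_n$ the Fourier coefficients of $v$, define matrices on the corresponding copy of $\ell^2$ by
\[
L_{kl}=\sqrt{kl}\,v_{k-l},\qquad\beta_{kl}=\sqrt{kl}\,v_{k+l}.
\]
Then $\dot a=iL$ and $\dot b=-i\beta$. The matrix $L$ is nonnegative because $v\ge0$. It is banded with entries $O(k)$, so finitely supported vectors are analytic vectors and $L$ is essentially self-adjoint on them. Differentiating \eqref{eq:full} gives
\begin{equation}\label{eq:riccati}
\dot Z=i(LZ+ZL^T)-i(\beta+Z\bar\beta Z).
\end{equation}
This holds as an identity of bilinear forms on finitely supported vectors, and hence on the domain of $L^T$.

A block of $(v_{k-l})$ or $(v_{k+l})$ with $O(M)$ rows and columns has trace norm $O(1)$. Indeed, it is an integral against $v$ of rank-one matrices of norm $O(M)$. Summing over blocks gives
\[
\|\beta\|_1\le CM,\qquad\|qL\|_1\le C\sum_{j\ge0}(j+1)Me^{-2jMr}\le\frac C{r^2M}.
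\]
By \eqref{eq:density} and inversion invariance, the logarithm of the density for $\chi_t$ is at most $C|t|\,\|\beta\|_1+O(t^2)$ in absolute value, uniformly in $h$. By \eqref{eq:Flip} and \eqref{eq:riccati}, $|\dot\cF_r|\le C/(\eps^2r)$. Now differentiate the change-of-variables formula for $\Psi e^{u\Re\cF_r}$. For bounded $\Psi$ with a bounded continuous derivative along the flow, we obtain
\begin{equation}\label{eq:ibp}
|\EE_r[\dot\Psi]|\le C\Big(M+\frac u{\eps^2r}\Big)\sup|\Psi|\le\frac{C\eps}T\sup|\Psi| .
\end{equation}

\emph{Step 2: $Y_z$ is nearly a derivative along the flow.} Put
\[
X_s=e^{-sL}Ze^{-sL^T},\qquad\Psi=\int_0^TY_z(X_s)\,\dd s .
\]
Each $X_s$ is a symmetric contraction, so $|\Psi|\le2Tw(z)$. The value $Y_z(X)$ is a smooth function of $q^{1/2}Xq^{1/2}$. The operator $q^{1/2}L$ is trace class, and $L$ commutes with $e^{-sL}$. We may therefore differentiate in $s$ and along the flow. By \eqref{eq:riccati},
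\[
\dot X_s=-i\,\partial_sX_s-i\,e^{-sL}(\beta+Z\bar\beta Z)e^{-sL^T}.
\]
The differential $\dd Y_z$ is complex linear. Using \eqref{eq:Y}, we get
\[
\dot\Psi=i\big(Y_z(Z)-Y_z(X_T)\big)+O\big(TMw(z)\big).
\]
Together with \eqref{eq:ibp} and \eqref{eq:Y}, this gives
\begin{equation}\label{eq:almost}
|\EE_r[Y_z(Z)]|\le Cw(z)\big(\eps+\|e^{-TL^T}e_z\|\big).
\end{equation}

\emph{Step 3: the semigroup damps $e_z$.} We compare $L^T$ with $N$. Summing the series gives $\|e^{-TN}e_z\|\le Cr/T=C\eps$. Write $v_j=c_je^{-ij\arg z}$, where $c_j\ge0$ and $\sum_jc_j=1$. For $0\le s\le T$, the $k$th entry of $(N-L^T)e^{-sN}e_z$ has modulus
\[
\sqrt k\,\Big|\sum_jc_j\big(g(k)-g(k+j)\big)\Big|,\qquad g(k)=(e^r-e^{-r})\,k_+\,e^{-(r+s)k}.
\]
Here $|j|<2M$ and $M(r+s)\le2$, so $|g(k)-g(k+j)|\le CrMe^{-(r+s)k/2}$. The vector thus has norm at most $CrM/(r+s)\le CM$. By Duhamel's formula,
\[
\|e^{-TL^T}e_z\|\le C\eps+CTM\le C\eps .
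\]
With \eqref{eq:almost}, this proves \eqref{eq:claim}.
\end{proof}

\subsection{The error probabilities}

\begin{prop}\label{prop:tails}
Let $\chi$ be a pair of odd analytic maps. Put $W=G(\chi)^*$ and $\cE=\cE(\chi_1)+\cE(\chi_2)$. For every $\delta>0$,
\[
\PP\big(\Re\tau(WZ)\ge\delta\cE\big)+\PP\big(\Re\tau(WZWZ)\ge\delta\cE\big)\le C_\delta e^{-c_\delta\cE}.
\]
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:decomp} to both maps and take direct sums. The sets $\Omega_k$ are symmetric, so the operators $\Pi_{\Omega_k}$ commute with $\alpha$. Write $Z_k=\Pi_{\Omega_k}^TZ\,\Pi_{\Omega_k}$.

For the linear statistic, part (iii) of that proposition gives
\[
\tau(WZ)=\tau(H_\mu Z)+\sum_k\tau(B_kZ_k)+O(\eps\cE).
\]
The first term on the right involves only the diagonal blocks of $Z$. Lemma~\ref{lem:subgauss} and inversion invariance show that its real part is sub-Gaussian with variance proxy $C\cE$. The sum is a bounded multiple of a function of the form \eqref{eq:F}, with $\mathcal N\le C_\eps\cE$.

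For the quadratic statistic put $W_k=H_k+B_k$. Then $\|W_k\|\le C2^{-k}$ and $\|W_k\|_1\le C2^{-k}n_k$. Hence
\[
\sum_{|k-l|>J}|\tau(W_kZW_lZ)|\le C2^{-J}\sum_k4^{-k}n_k\le C2^{-J}\cE .
\]
In each remaining term, localize both factors on $\Omega_{k\vee l}$, where $k\vee l=\max(k,l)$. Part (iii) bounds the total error, and we obtain
\[
\tau(WZWZ)=\sum_{|k-l|\le J}\tau(W_kZ_{k\vee l}W_lZ_{k\vee l})+O\big((2^{-J}+J2^J\eps)\,\cE\big).
\]
Group the terms by the value of $k\vee l$. The sum is then $C2^J$ times a function of the form \eqref{eq:F}, again with $\mathcal N\le C_\eps\cE$.

Choose $J$ and then $\eps$ so that all the deterministic errors are at most $\delta\cE/4$. Apply Lemma~\ref{lem:conc} with its own parameter chosen small in terms of $\delta$, $J$ and $C_\eps$. Markov's inequality completes the proof.
\end{proof}

\begin{prop}\label{prop:hellinger}
For analytic $\varphi,\psi$ and $S=S(\varphi)+S(\psi)$, we have $D_{1/2}(\PP_{\psi,\varphi}\|\PP)\ge cS$.
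\end{prop}

\begin{proof}
Take $\chi=(\hat\varphi,\iota\hat\psi\iota)$, so that $\hat h\cdot\chi$ is a lift of $\psi^{-1}h\varphi$. By Lemma~\ref{lem:density} and Theorem~\ref{thm:det}, $\tau(WW^*)\asymp\cE\asymp S$. Consider the event
\[
\mathcal A=\big\{\Re\tau(WZ)\ge\tfrac1{10}\tau(WW^*)\big\}.
\]
It does not depend on the choice of lift. Proposition~\ref{prop:tails} gives $\PP(\mathcal A)\le Ce^{-cS}$.

If $\psi^{-1}h\varphi\notin\mathcal A$, then Lemma~\ref{lem:test} shows that
\[
\Re\big[\tau(W'Z)+\tfrac15\tau(W'ZW'Z)\big]\ge\tfrac1{10}\tau(WW^*).
\]
Proposition~\ref{prop:tails}, applied to $\chi^{-1}$, therefore gives $\PP_{\psi,\varphi}(\mathcal A^c)\le Ce^{-cS}$. With $\rho=\rho_{\psi,\varphi}$, Cauchy--Schwarz yields
\[
\EE\sqrt\rho\le\PP(\mathcal A)^{1/2}+\PP_{\psi,\varphi}(\mathcal A^c)^{1/2}\le Ce^{-cS}.
\]
This proves the assertion when $S\ge S_0$, for some $S_0$ depending only on $\kappa$.

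Now let $S\le S_0$. Proposition~\ref{prop:large}, applied to the inverse pair with $p=2$, gives $\EE[\rho^{-1}]-1\le e^{CS}-1\le C'S$. For each $\eps>0$ and all $x>0$,
\[
x-1-\log x\le C_\eps(\sqrt x-1)^2+\eps(x+x^{-1}-2).
\]
Take $x=\rho$ and use \eqref{eq:entropy}. We get $S\le2C_\eps(1-\EE\sqrt\rho)+\eps C'S$. Choosing $\eps=1/(2C')$ gives $1-\EE\sqrt\rho\ge cS$, as required.
\end{proof}

\section{Proof of the main theorem}

We first complete the range of orders for analytic pairs. The constants are uniform, so we can then pass to general Weil--Petersson maps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The comparison of $\sum_j\lambda_j^2$ with $S=S(\varphi)+S(\psi)$ follows from Lemma~\ref{lem:density} and Theorem~\ref{thm:det}.

Suppose first that the pair is analytic. Proposition~\ref{prop:large} covers $2\le p<\infty$. For $p\le2$ we must show that $D_p\asymp pS$. For $1/2\le p\le2$, this follows from monotonicity in $p$ and Propositions~\ref{prop:large} and~\ref{prop:hellinger}. For $p\le1/2$, the function $\Lambda(p)=\log\EE[\rho_{\psi,\varphi}^{\,p}]$ is convex and vanishes at $0$. Jensen's inequality and \eqref{eq:entropy} give
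\[
-pS\le\Lambda(p)\le2p\,\Lambda(1/2)\le-cpS .
\]

For general $\varphi,\psi\in\WP$, let $\varphi_i,\psi_i$ be the analytic maps obtained by radial cutoffs of Beltrami coefficients. By \cite[Proposition~6.21]{Fan}, $\rho_{\psi_i,\varphi_i}\to\rho_{\psi,\varphi}$ in $L^1(\PP)$. The lifts of these maps come from radial cutoffs of the lifted coefficients. Hence $G(\hat\varphi_i)\to G(\hat\varphi)$ and $G(\hat\psi_i)\to G(\hat\psi)$ in Hilbert--Schmidt norm, by the proof of \cite[Lemma~6.16]{Fan}.

For each finite $p$, the sums $\sum_j\min(p\lambda_j^2,\lambda_j)$ therefore converge. The analytic case then bounds the densities in every $L^p(\PP)$, so their moments of positive order converge as well. This proves the theorem for finite $p\ne1$. The orders $p=1$ and $p=\infty$ follow by monotonicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $p\ge1$, part (i) follows from $\min(p\lambda_j^2,\lambda_j)\le p\lambda_j^2$. For $p\le0$, use
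\[
\EE[\rho_{\psi,\varphi}^{\,p}]=\EE[\rho_{\psi^{-1},\varphi^{-1}}^{\,1-p}].
\]
Part (ii) is the case $p=\infty$ of the theorem.

For (iii), put $A=\EE\sqrt{\rho_{\psi,\varphi}}$. The overlap $1-\|\PP_{\psi,\varphi}-\PP\|_{\mathrm{TV}}$ lies between $A^2/2$ and $A$. The theorem gives $A\le e^{-cS}$. For analytic pairs, Jensen's inequality and \eqref{eq:entropy} give $A\ge e^{-S/2}$. This inequality passes to the limit in the approximation above.
\end{proof}

\end{document}
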